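\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\TINY}{\mathrm{TINY}}
\newcommand{\ATYP}{\mathrm{ATYP}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gnp}{G_{n,p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{itemsep=0.1em, topsep=0.2em}

\title{A Short Proof of the Resilience of Hamiltonicity\\ in Random Graph Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{G_i\}$ be the random graph process on $n$ vertices. Nenadov, Steger, and Truji\'c proved that asymptotically almost surely, for all $m \ge (\frac16 + o(1)) n \log n$, the $2$-core of $G_m$ stays Hamiltonian when an adversary deletes up to a $(\frac12 - o(1))$-fraction of the edges at each vertex. We give a short, self-contained proof. The idea is to call an edge a booster also when it merely creates many new pairs of endpoints of longest paths. Dirac's counting argument then yields the constant $\frac12$ directly, and one extremal choice of a sparse subgraph replaces the usual iteration. The corresponding result for perfect matchings follows in a few lines.
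\end{abstract}

\section{Introduction}

Hamilton cycles have been a test case for the theory of random graphs since its early days. In the \emph{random graph process} $\{G_i\}$ the edges of $K_n$ arrive one at a time in a uniformly random order, and $G_m$ consists of the first $m$ of them. Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} and Bollob\'as~\cite{Bol} showed that asymptotically almost surely (a.a.s.) the process turns Hamiltonian at the step at which its minimum degree reaches two. \L uczak~\cite{Luc} showed that the \emph{$2$-core} of $G_m$, its largest subgraph of minimum degree at least two, is a.a.s.\ Hamiltonian much earlier, once $m \ge \frac{1+\eps}{6} n \log n$. Following Sudakov and Vu~\cite{SV}, one can ask how hard it is to destroy such a property.

\begin{definition}
A graph $G$ is \emph{$\alpha$-resilient} with respect to a property $\mathcal P$ if $G - H$ has $\mathcal P$ whenever $H \subseteq G$ satisfies $\deg_H(v) \le \alpha \deg_G(v)$ for all vertices $v$. Here $G - H$ arises from $G$ by deleting the edges of $H$.
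\end{definition}

The model result is Dirac's theorem~\cite{Dir}, which identifies $1/2$ as the critical value of $\alpha$ for Hamiltonicity of complete graphs. In this paper we show that the counting behind Dirac's theorem can be carried over to the random graph process with little extra work.

\subsection{Results}

\paragraph{Hamiltonicity.}
We give a new proof of the main theorem of Nenadov, Steger, and Truji\'c~\cite{NST}.

\begin{theorem}\label{thm:ham}
For every constant $\eps > 0$, the random graph process a.a.s.\ has the following property. For all $m \ge \frac{1+\eps}{6} n \log n$, the $2$-core of $G_m$ is $(1/2 - \eps)$-resilient with respect to Hamiltonicity.
\end{theorem}

Neither $1/6$ nor $1/2$ can be improved, see~\cite{NST}. Since $G_m$ a.a.s.\ has isolated vertices for $m \le \frac13 n \log n$, the theorem implies that the process is $(1/2-\eps)$-resiliently Hamiltonian as soon as its minimum degree is two. This hitting-time statement was obtained independently by Montgomery~\cite{Mon}. Earlier, following~\cite{SV, FK, BKS}, Lee and Sudakov~\cite{LS} had reached the constant $1/2$ for $m \ge C(\eps) n \log n$.

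The proofs in~\cite{LS, Mon, NST} share a scheme which also appears in~\cite{BKS}. One takes a sparse expander $\Gamma$ in the surviving graph and uses P\'osa's rotations~\cite{Pos} to find \emph{boosters}, pairs whose addition to $\Gamma$ lengthens a longest path or creates a Hamilton cycle. A union bound over all sparse graphs $\Gamma$ shows that the random graph contains the expected share of them. To beat the adversary one needs vertices that lie in about $n/2$ boosters, which is more than P\'osa's lemma provides. Two ways around this are known.

Lee and Sudakov bound the number of rotations, cut the path into intervals, and analyse the edges between these intervals. The proof in~\cite{NST} adapts that analysis to graphs with exceptional vertices, after contracting some short paths, and quotes~\cite{LS} for large $m$. Montgomery's proof, the simplest we know of, uses boosters made of two edges. One union bound supplies candidates for the first edge, these are randomly thinned to a sparse auxiliary graph, a second union bound supplies the second edge, and the procedure is repeated up to $n$ times. This method remains in use, see e.g.~\cite{Wan}. Montgomery remarks that it can also be adapted to give Theorem~\ref{thm:ham}.

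We keep single edges and relax what a booster has to achieve. Let $\Phi(\Gamma)$ count the pairs of vertices joined by a longest path of $\Gamma$. We accept a pair as a booster also if it increases $\Phi$ by more than a threshold $\lambda$. A deterministic double count then gives linearly many vertices with about $n/2$ boosters each (Lemma~\ref{lem:count}). On the other hand, a sparse subgraph which contains a longest path of the surviving graph and maximises $\Phi(\Gamma) - \lambda e(\Gamma)$ has no surviving booster. One union bound over sparse graphs finishes the proof. There is no analysis of intervals, no auxiliary graph of first edges, no iteration, and no contraction, and the argument is the same for all $m$. The only outside result it uses is Chernoff's bound.

The relaxed boosters and the extremal choice are the new ingredients. They are in the spirit of the fingerprints of Kleitman and Winston~\cite{KW}, and the double count is a deterministic relative of one in~\cite[Section~3]{Mon}. The other ingredients are known, and we prove them in the form we need. They are P\'osa's lemma, the union bound of~\cite{BKS, LS, Mon}, the separation of low-degree vertices as in~\cite{NST}, and random sparsification of an expander (see~\cite{Kri}). Covering low-degree vertices by prescribed paths and using rotations that keep prescribed edges are also familiar devices, see e.g.~\cite{AK, DK}.

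\paragraph{Perfect matchings.}
The same argument recovers the second result of~\cite{NST}. As there, a perfect matching is allowed to miss one vertex.

\begin{theorem}\label{thm:pm}
For every constant $\eps > 0$, the random graph process a.a.s.\ has the following property. For all $m \ge \frac{1+\eps}{4} n \log n$, the graph $G_m$ without its isolated vertices is $(1/2 - \eps)$-resilient with respect to having a perfect matching.
\end{theorem}

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects routine facts about degrees and edge distribution. Theorem~\ref{thm:ham} is proved in Section~\ref{sec:ham}. In Section~\ref{sec:further} we derive Theorem~\ref{thm:pm}, as well as the refinement of Theorem~\ref{thm:ham} from~\cite{NST} in which the adversary has more freedom at vertices of atypical degree.

\section{Preliminaries}\label{sec:prelim}

All graphs have their vertices in $[n]$. We write $N_G(S)$ for the set of vertices with a neighbour in $S$, and $\deg_G(v, U)$ for the number of neighbours of $v$ in $U$. By $e_G(X,Y)$ we denote the number of ordered pairs $(x,y) \in X \times Y$ with $xy \in E(G)$. A vertex is \emph{near} $v$ if its distance from $v$ is at most two; in particular, $v$ is near itself. Logarithms are natural. Whenever $m$ is given, we set
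\[
  p = m \Big/ \binom n2 \qquad \text{and} \qquad d = np.
\]
We always have $m \ge \frac16 n \log n$, so $d \ge \frac13 \log n$. We assume that $n$, and hence $d$, is large, and all asymptotic estimates are uniform in $m$. As our theorems become stronger when $\eps$ decreases, we assume $\eps < 1/2$.

\begin{lemma}[Chernoff bound, see {\cite[Section 2.1]{JLR}}]\label{lem:chernoff}
If $X$ is a sum of independent random variables with values in $[0,1]$ and $\mu = \E[X]$, then $\Pr[|X - \mu| \ge t] \le 2 e^{-t^2/(2\mu + t)}$ for all $t > 0$.
\end{lemma}

The binomial random graph $\Gnp$ conditioned on having $m$ edges is distributed as $G_m$. Since $m$ is its most likely number of edges, this condition has probability at least $n^{-2}$. A union bound over $m$ gives the following.

\begin{lemma}\label{lem:switch}
If for each $m$ in some range $\Gnp$ fails to have a property $\mathcal P_m$ with probability at most $n^{-5}$, then a.a.s.\ $G_m$ has $\mathcal P_m$ for all $m$ in this range. \qed
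\end{lemma}

\subsection{Tiny vertices}

Given $\eta > 0$, we call a vertex of $G_m$ \emph{tiny} if its degree is less than $\eta d$, and we let $\TINY$ be the set of such vertices. We use the next lemma with $j = 3$ for Hamilton cycles and with $j = 2$ for matchings.

\begin{lemma}\label{lem:tiny}
For $j \in \{2,3\}$ and $\eps > 0$ there is $\eta \in (0, 1/2)$ such that a.a.s.\ for all $m \ge \frac{1+\eps}{2j} n \log n$ the graph $G_m$ satisfies:
\begin{enumerate}[label=(T\arabic*), leftmargin=3em]
  \item\label{T1} $|\TINY| \le n^{3/4}$,
  \item\label{T2} every vertex is near at most $j - 1$ tiny vertices,
  \item\label{T3} no cycle of length at most four contains a tiny vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d > 100 \log n$, then a given vertex of $\Gnp$ has degree below $d/2$ with probability at most $n^{-9}$ by Lemma~\ref{lem:chernoff}. By Lemma~\ref{lem:switch}, a.a.s.\ $\TINY$ is empty for all such $m$.

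For the remaining $m$, generate the process by ordering the edges of $K_n$ according to independent uniform labels from $[0,1]$. Let $G^-$ and $G^+$ consist of the edges with label at most $p_0 = (1 + \eps/2) \log n/(jn)$ and $p_1 = 200 \log n / n$, respectively. A.a.s.\ $G^- \subseteq G_m \subseteq G^+$ for all remaining $m$. Then $\TINY$ is contained in the set $T$ of vertices of degree less than $s = 100 \eta \log n$ in $G^-$, so it is enough to prove \ref{T1}--\ref{T3} for $T$ in $G^+$.

Let $X \sim \Bin(n-7, p_0)$ and $z = \eps/10$. If $\eta$ is small enough, then
\[
  q := \Pr[X \le s] \le z^{-s}\, \E[z^X] \le z^{-s} e^{-(1-z)(n-7)p_0} \le n^{-(1 + \eps/4)/j}.
\]
Fix a graph $J$ with at most seven vertices, and $i$ of its vertices. The probability that $J \subseteq G^+$ and these $i$ vertices lie in $T$ is at most $p_1^{e(J)} q^i$, because the edges from them to $[n] \setminus V(J)$ are independent of each other and of the edges of $J$. In particular $\E|T| \le nq \le n^{2/3}$, which gives \ref{T1}. If \ref{T2} fails, then some tree in $G^+$ with at most seven vertices contains $j$ vertices of $T$. The expected number of such trees is $O(n (np_1)^6 q^j) = o(1)$. The expected number of cycles violating \ref{T3} is $O((np_1)^4 q) = o(1)$.
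\end{proof}

\subsection{Properties of random graphs}

The exponents here and below are chosen only to keep the error terms apart.

\begin{lemma}\label{lem:edges}
A.a.s.\ for all $m \ge \frac16 n \log n$ the graph $G = G_m$ satisfies:
\begin{enumerate}[label=(G\arabic*), leftmargin=3em]
  \item\label{G1} $\big| e_G(X,Y) - p|X||Y| \big| \le d^{0.6} n$ for all $X, Y \subseteq [n]$,
  \item\label{G2} $e_G(X,X) < d^{0.9} |X|$ for all $X \subseteq [n]$ with $1 \le |X| \le d^{-0.2} n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch} we may work in $\Gnp$. The mean of $e_G(X,Y)$ is at most $dn$ and is within $n$ of $p|X||Y|$. Applying Lemma~\ref{lem:chernoff} to $e_G(X,Y)/2$, we see that \ref{G1} fails with probability at most $4^n e^{-\Omega(d^{0.2} n)}$.

A set of size $s \le d^{-0.2} n$ violating \ref{G2} spans at least $t = \lceil d^{0.9} s/2 \rceil$ edges. We have $e s^2 p/(2t) \le e d^{0.1} s/n \le e (s/n)^{1/2} \le (s/n)^{1/4}$. Such a set therefore exists with probability at most
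\[
  \binom ns \Big( \frac{e s^2 p}{2t} \Big)^t \le \Big( \frac sn \Big)^{t/4 - 2s} \le \Big( \frac sn \Big)^{7s} \le n^{-7},
\]
and we sum over $s$.
\end{proof}

\section{Hamiltonicity}\label{sec:ham}

We cover the tiny vertices by short paths in advance, and then consider only paths that traverse each of these completely or not at all. In this way a tiny vertex never becomes an endpoint.

\subsection{Boosters}

A \emph{linear forest} $F$ is a possibly empty union of vertex-disjoint paths, each with at least one edge. Its vertices of degree two are called \emph{inner}.

\begin{definition}
Let $F$ be a linear forest and let $\Gamma \supseteq F$ be a graph with at least one edge. An \emph{$F$-path} is a path which contains every edge of $F$ incident to one of its vertices. Let $\ell(\Gamma)$ be the length of a longest $F$-path in $\Gamma$. The two endpoints of such a longest path are called \emph{partners}, and a vertex which has a partner is an \emph{end}. We write $R_\Gamma(b)$ for the set of partners of $b$, and put
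\[
  \Phi(\Gamma) = \sum_{b} |R_\Gamma(b)| \le n^2.
\]
\end{definition}

An end is never an inner vertex of $F$. Let $Q$ be an $F$-path from $b$ to $a$ and let $x \notin V(F) \cup \{a\}$. If $x \notin V(Q)$, then $Q + ax$ is a longer $F$-path. Otherwise, let $x^+$ be the vertex following $x$ on $Q$. Since $xx^+ \notin F$, the path $Q - xx^+ + ax$ is an $F$-path from $b$ to $x^+$ of the same length as $Q$. We call this a \emph{rotation} with \emph{pivot} $x$; if $x^+ = a$, it changes nothing. P\'osa's lemma takes the following form.

\begin{lemma}\label{lem:posa}
For every end $b$ there is a non-empty set $S \subseteq R_\Gamma(b)$ with $|S \cup (N_\Gamma(S) \setminus V(F))| \le 3|S|$.
\end{lemma}

The third option in the next definition is the key to the proof.

\begin{definition}[Boosters]
Set $\lambda = n/\sqrt d$. A pair $f \in \binom{[n]}{2}$ is a \emph{booster} for $(\Gamma, F)$ if at least one of the following holds:
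\begin{enumerate}[label=(B\arabic*), leftmargin=3em]
  \item\label{B1} $\ell(\Gamma + f) > \ell(\Gamma)$,
  \item\label{B2} the two vertices of $f$ are partners in $\Gamma$,
  \item\label{B3} $\Phi(\Gamma + f) > \Phi(\Gamma) + \lambda$.
\end{enumerate}
\end{definition}

The first of the following two lemmas says that there are many boosters. The second says that the random graph contains its share of them, provided that $\Gamma$ is sparse.

\begin{lemma}\label{lem:count}
Let $k$ be a positive integer and suppose that every end has at least $2k$ partners. Then there are $k$ ends, each of which lies in at least
$r := \frac12 \big( n - |V(F)| - 1 - \lambda n/k \big)$
boosters.
\end{lemma}

\begin{lemma}\label{lem:share}
A.a.s.\ for all $m \ge \frac16 n \log n$ the graph $G = G_m$ satisfies the following. If $F \subseteq \Gamma \subseteq G$, $e(\Gamma) \le 4 d^{0.9} n$, and $A \subseteq [n]$, then the set $B$ of boosters for $(\Gamma, F)$ which meet $A$ satisfies
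\[
  |B \cap E(G)| \ge p|B| - d^{0.99} n.
\]
\end{lemma}

The three lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proof of Theorem~\ref{thm:ham}}

We first prove a criterion for Hamiltonicity which makes no reference to tiny vertices or cores.

\begin{proposition}\label{prop:main}
For every constant $\eps > 0$, a.a.s.\ for all $m \ge \frac16 n \log n$ the graph $G = G_m$ satisfies the following. Let $G'$ be a non-empty, not necessarily spanning, subgraph of $G$. Let $F \subseteq G'$ be a linear forest with at most $\eps n$ vertices, and put $U = V(G') \setminus V(F)$. If every vertex $v$ of $G'$ which is not an inner vertex of $F$ has
\begin{equation}\label{eq:deg}
  \deg_{G'}(v, U) \ge \max \big\{ \eps d,\ (1/2 + \eps) \deg_G(v) \big\},
\end{equation}
then $G'$ is Hamiltonian.
\end{proposition}

\paragraph{Proof overview.}
Steps 1 and 2 are the usual preparations: we find a sparse expander in $G'$, and check that a longest $F$-path cannot be closed into a cycle unless $G'$ is Hamiltonian. In Step 3 we enlarge the expander to a sparse graph $\Gamma$ with no booster in $G'$. In Step 4 we see that the adversary cannot have deleted all boosters of $\Gamma$.

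\begin{proof}[Proof of Proposition~\ref{prop:main}]
Assume that $G$ satisfies the conclusions of Lemmas~\ref{lem:edges} and~\ref{lem:share}, and suppose that $G'$ is not Hamiltonian. Let $W \supseteq U$ be the set of vertices of $G'$ which are not inner vertices of $F$. Set $k = \lfloor \eps n/30 \rfloor$ and $D = \lceil 3 d^{0.9} \rceil$.

\medskip\noindent\textbf{Step 1: A sparse expander.}
We find $\Gamma_0 \subseteq G'$ with at most $Dn$ edges such that
\begin{equation}\label{eq:expand}
  |S \cup (N_{\Gamma_0}(S) \cap U)| > 3|S| \qquad \text{for all } S \subseteq W \text{ with } 1 \le |S| \le 2k.
\end{equation}
Let each $v \in W$ independently pick a uniformly random set of $D$ of its $G'$-neighbours in $U$, and let $\Gamma_0$ consist of the corresponding edges. Fix $S$ as in \eqref{eq:expand} and $X \supseteq S$ with $|X| \le 3|S|$, and consider the event that the vertices of $S$ pick only vertices of $X$.

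This event implies $e_G(X,X) \ge D|S| \ge d^{0.9} |X|$, so by \ref{G2} it is impossible unless $|S| > d^{-0.2} n/3$. In that case \ref{G1} and $|X| \le \eps n/5$ give
\[
  e_G(S,X) \le \eps d|S|/5 + d^{0.6} n \le \eps d |S|/4.
\]
Hence at least half of the vertices of $S$ have at most $\eps d/2$ neighbours in $X$. By \eqref{eq:deg}, each of them picks only vertices of $X$ with probability at most $2^{-D}$. So the event has probability at most $2^{-D|S|/2} \le 2^{-d^{0.7} n/2}$. There are at most $4^n$ pairs $(S,X)$, and thus some outcome satisfies \eqref{eq:expand}.

\medskip\noindent\textbf{Step 2: Longest $F$-paths do not close.}
Let $Y$ be the vertex set of a component of $G'[U]$. Then $|Y| > 2k$ by \eqref{eq:expand}, and $e_G(Y,Y) \ge (1/2 + \eps)\, e_G(Y, [n])$ by \eqref{eq:deg}. By \ref{G1} this gives $|Y| \ge (1/2 + \eps - o(1)) n > n/2$. Therefore $G'[U]$ is connected.

Let $Q$ be any longest $F$-path in $G'$. It contains all of the at least $\eps d$ neighbours that its endpoints have in $U$. Suppose that its endpoints are adjacent in $G'$, so that $Q$ closes into a cycle $C$, which by assumption misses a vertex of $G'$. Then $G'$ has an edge $xy$ with $x \in U \cap V(C)$ and $y \in W \setminus V(C)$. Indeed, if $U \not\subseteq V(C)$ this follows from connectivity. Otherwise $C$ misses a whole path of $F$, and we take $y$ to be one of its endpoints. Now delete an edge of $C$ at $x$ and add $xy$. If $y \in V(F)$, add also the path of $F$ starting at $y$. The result is an $F$-path longer than $Q$, a contradiction. Hence the endpoints of a longest $F$-path of $G'$ are never adjacent in $G'$.

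\medskip\noindent\textbf{Step 3: The extremal choice.}
Fix a longest $F$-path $P$ of $G'$ and let $\Gamma_1 = \Gamma_0 \cup F \cup P$. Among all graphs $\Gamma$ with $\Gamma_1 \subseteq \Gamma \subseteq G'$, choose one which maximises
\[
  \Phi(\Gamma) - \lambda\, e(\Gamma).
\]
Comparing it with $\Gamma_1$, we get $e(\Gamma) \le e(\Gamma_1) + n^2/\lambda \le (D + 2 + \sqrt d) n \le 4 d^{0.9} n$.

No edge of $G'$ is a booster for $(\Gamma, F)$. Indeed, $P \subseteq \Gamma$ gives $\ell(\Gamma) = \ell(G')$, which rules out \ref{B1}. Step 2 then rules out \ref{B2}, and the choice of $\Gamma$ rules out \ref{B3}.

\medskip\noindent\textbf{Step 4: Counting deleted edges.}
All ends of $\Gamma$ lie in $W$. By Lemma~\ref{lem:posa} and \eqref{eq:expand}, each has more than $2k$ partners. Lemma~\ref{lem:count} gives a set $A \subseteq W$ of $k$ vertices, each lying in at least $(1/2 - \eps/2 - o(1)) n$ boosters. The set $B$ of boosters which meet $A$ thus has size
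\[
  |B| \ge (1/2 - \eps/2 - o(1)) kn - \binom k2 \ge (1/2 - 2\eps/3) kn.
\]
By Step 3, every edge in $B \cap E(G)$ is missing from $G'$. By \eqref{eq:deg}, at most $(1/2 - \eps) \deg_G(a)$ edges of $G$ are missing at each $a \in A$. Lemma~\ref{lem:share} and \ref{G1} now yield
\[
  (1/2 - 2\eps/3) dk - d^{0.99} n \le |B \cap E(G)| \le (1/2 - \eps)\, e_G(A, [n]) \le (1/2 - \eps) dk + d^{0.6} n.
\]
This is a contradiction, as $k = \lfloor \eps n/30 \rfloor$ and $d \to \infty$.
\end{proof}

It remains to choose the forest.

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Take $\eta$ from Lemma~\ref{lem:tiny} with $j = 3$. Assume that the conclusion of that lemma holds, and so does that of Proposition~\ref{prop:main} with $\min\{\eps, \eta\}/2$ in place of $\eps$. Let $m \ge \frac{1+\eps}{6} n \log n$, let $G^*$ be the $2$-core of $G = G_m$, and let $G'$ be a spanning subgraph of $G^*$ with $\deg_{G'}(v) \ge (1/2 + \eps) \deg_{G^*}(v)$ for all $v$. Note that $G'$ has minimum degree at least two.

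By \ref{T2}, every vertex has at most two tiny neighbours, and a tiny vertex has at most one. So the non-tiny vertices induce a graph of minimum degree at least $\eta d - 2 \ge 2$, and they all belong to $G^*$. In particular, $\deg_{G^*}(v) \ge \deg_G(v) - 2$ for all $v \in V(G^*)$.

For each tiny vertex of $G'$ choose two edges of $G'$ incident to it, including the edge of $G'$ to another tiny vertex if there is one. Let $F$ be the graph formed by the chosen edges. In $F$, the tiny vertices of $G'$ have degree exactly two and all other vertices have degree at most two. Suppose that $F$ contains a cycle. Each of its edges has a tiny endpoint, so consecutive tiny vertices on the cycle are near each other. By \ref{T2} the cycle has at most two tiny vertices. Its length is then at most four, contradicting \ref{T3}. So $F$ is a linear forest, and $|V(F)| \le 3 n^{3/4}$ by \ref{T1}.

Let $v \in V(G')$ not be an inner vertex of $F$. Then $v$ is not tiny. Each of its neighbours in $V(F)$ is a tiny vertex near $v$, or one of the two $F$-neighbours of such a vertex. By \ref{T2} there are at most six of these. With $U = V(G') \setminus V(F)$ we obtain
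\[
  \deg_{G'}(v, U) \ge (1/2 + \eps)(\deg_G(v) - 2) - 6 \ge (1/2 + \eps/2) \deg_G(v) \ge \eta d/2.
\]
By Proposition~\ref{prop:main}, $G'$ is Hamiltonian.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:posa}, \ref{lem:count}, and~\ref{lem:share}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:posa}]
Fix a longest $F$-path $P$ of $\Gamma$ starting at $b$. Consider all paths in $\Gamma$ obtained from $P$ by a sequence of rotations with $b$ fixed and pivots outside $V(F)$, including $P$ itself. Let $S \subseteq R_\Gamma(b)$ be the set of their last vertices. It suffices to show that $N_\Gamma(S) \setminus V(F) \subseteq S \cup N_P(S)$.

Let $Q$ be one of these paths, and let $x \notin V(F)$ be a neighbour of its last vertex. As $Q$ is longest, $x$ lies on $Q$, and its successor $x^+$ on $Q$ belongs to $S$. Suppose that $x \notin S \cup N_P(S)$. Every edge removed in a rotation has an endpoint in $S$, so the edges of $P$ at $x$ were never removed. Moreover, $x$ has the same degree in $P$ and $Q$, namely one if $x = b$ and two otherwise. Hence $xx^+$ is an edge of $P$, contradicting $x \notin N_P(S)$.
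\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call an end \emph{poor} if it lies in fewer than $r$ boosters, and suppose that fewer than $k$ ends are not poor. Then every end has more than $k$ poor partners. Choose a poor end $a$ and distinct poor partners $b_1, \dots, b_k$ of $a$, and fix for each $i$ a longest $F$-path $P_i$ from $b_i$ to $a$. By \ref{B2}, we have $|R_\Gamma(b_i)| < r$ for all $i$.

Let $X$ be the set of vertices $x \notin V(F) \cup \{a\}$ for which $ax$ is not a booster. Since $a$ is poor,
\[
  |X| > n - |V(F)| - 1 - r = r + \lambda n/k.
\]
Take $x \in X$. As \ref{B1} fails for $ax$, the vertex $x$ lies on every $P_i$, and partners in $\Gamma$ remain partners in $\Gamma + ax$. Let $x_i^+$ be the successor of $x$ on $P_i$. Rotating $P_i$ with pivot $x$ shows that $x_i^+ \in R_{\Gamma + ax}(b_i)$. As \ref{B3} fails for $ax$, we must already have $x_i^+ \in R_\Gamma(b_i)$ for all but at most $\lambda$ indices $i$. For each $i$ the map $x \mapsto x_i^+$ is injective. Therefore
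\[
  kr > \sum_{i=1}^k |R_\Gamma(b_i)| \ge |X| (k - \lambda) \ge k|X| - \lambda n > kr,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
By Lemma~\ref{lem:switch} we may work in $\Gnp$. Put $M = 4 d^{0.9} n$. A triple $(\Gamma, F, A)$ determines $B$, independently of $G$. Conditioned on $\Gamma \subseteq G$, the variable $|B \cap E(G)|$ stochastically dominates $\Bin(|B|, p)$. By Lemma~\ref{lem:chernoff}, the desired inequality then fails with probability at most $2 e^{-d^{0.98} n/2}$.

Given $\Gamma$, there are at most $2^{e(\Gamma)}$ choices for $F$ and $2^n$ choices for $A$. As $p = d/n$, the expected number of triples with $\Gamma \subseteq G$ and $e(\Gamma) \le M$ is at most
\[
  2^n \sum_{e(\Gamma) \le M} (2p)^{e(\Gamma)} \le 2^n d^M \sum_{\Gamma \subseteq K_n} (2/n)^{e(\Gamma)} = 2^n d^M (1 + 2/n)^{\binom n2} = e^{O(d^{0.9} n \log d)}.
\]
The product of the two bounds is less than $e^{-n}$.
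\end{proof}

\section{Perfect matchings and atypical vertices}\label{sec:further}

Both results of this section are further applications of Proposition~\ref{prop:main}.

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
Apply Lemma~\ref{lem:tiny} with $j = 2$. After the adversary's deletions, every tiny vertex which was not isolated in $G_m$ still has an edge; choose one for each. By \ref{T2} the chosen edges form a matching $M$, and every vertex has at most two neighbours in $V(M)$. Let $G'$ be the surviving graph with $V(M)$ removed. Its vertices are not tiny, so they satisfy
\[
  \deg_{G'}(v) \ge (1/2 + \eps) \deg_{G_m}(v) - 2 \ge (1/2 + \eps/2) \deg_{G_m}(v) \ge \eta d/2.
\]
Proposition~\ref{prop:main}, with $F$ empty, gives a Hamilton cycle in $G'$. Alternate edges of this cycle extend $M$ to a matching which misses at most one vertex.
\end{proof}

Given $\delta > 0$, let $\ATYP$ be the set of \emph{atypical} vertices, those whose degree in $G_m$ differs from $d$ by more than $\delta d$.

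\begin{theorem}\label{thm:strong}
For all $\eps, \delta \in (0, 1/2)$ there are $\eta, K > 0$ such that a.a.s.\ for all $m \ge \frac{1+\eps}{6} n \log n$ the following holds. A spanning subgraph $G'$ of the $2$-core $G^*$ of $G_m$ is Hamiltonian if each of its vertices satisfies
\[
  \deg_{G'}(v) \ge
  \begin{cases}
    2, & \text{if } v \in \TINY, \\
    K, & \text{if } v \in \ATYP \setminus \TINY, \\
    (1/2 + \eps) \deg_{G^*}(v), & \text{otherwise.}
  \end{cases}
\]
\end{theorem}

In~\cite[Section 4.2]{NST}, tiny and atypical vertices are defined through degrees in $G^*$ rather than in $G_m$. This changes each degree by at most two and the average degree by a factor of $1 + o(1)$. The statement given there thus follows, with $\eta/2$ and $2\delta$ as its two thresholds.

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:tiny} with $j = 3$, and note that $\TINY \subseteq \ATYP$. Applying \ref{G1} with $Y = [n]$, once to the vertices of too large degree and once to those of too small degree, gives $|\ATYP| = o(n)$.

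Let $L$ be a large constant. In $\Gnp$, an atypical vertex of a fixed tree on at most $2L + 1$ vertices has a number of neighbours outside the tree which deviates from its mean by at least $\delta d/2$. These events are independent of each other and of the edges of the tree, and each has probability at most $e^{-\delta^2 d/10}$. The expected number of such trees with $L$ atypical vertices is therefore $O(n d^{2L} e^{-\delta^2 dL/10})$, which is at most $n^{-5}$ if $L = L(\delta)$ is large. By Lemma~\ref{lem:switch}, a.a.s.\ for all $m$ every vertex is near fewer than $L$ atypical vertices.

Set $K = 3L$ and construct $F$ as in the proof of Theorem~\ref{thm:ham}. While some atypical vertex $v$ of $G'$ is not an inner vertex of $F$, add to $F$ an edge of $G'$ from $v$ to a vertex outside $Z = \ATYP \cup V(F)$. This keeps $F$ a linear forest. At all times each vertex of $Z$ is atypical or an $F$-neighbour of an atypical vertex, so every vertex has fewer than $3L$ neighbours in $Z$. As $v$ is not tiny, it has at least $K$ neighbours in $G'$, and the required edge exists.

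In the end $|V(F)| \le 3|\ATYP| = o(n)$. Every vertex $v$ of $G'$ which is not inner lies outside $\ATYP$, and so has at least $(1/2 + \eps)(\deg_{G_m}(v) - 2) - 3L$ neighbours in $G'$ outside $V(F)$. Proposition~\ref{prop:main} applies as before.
\end{proof}

\end{document}
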